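\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathscr F}
\newcommand{\til}{\widetilde}

\begin{document}

\title{Almost continuous extension by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari proved that if a taut foliation of a closed hyperbolic $3$--manifold
is lifted to $\HH^3$, then in each leaf almost every geodesic ray converges to
a point of the sphere at infinity. We give a short proof, which consists of
cutting the Poincar\'e ball into small Euclidean cubes and summing the series
$\sum n^6e^{-n}$.
\end{abstract}

\maketitle

\noindent{\bf Acknowledgement:} The theorem below is Calegari's \cite{Ca01},
as are the way Novikov's theorem enters, the argument for measurability, and
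the idea of setting the growth of a leaf against that of $\HH^3$. Covering the
bad directions by small sets and summing over scales is the method of Benoist
and Hulin \cite{BH}. That logarithmic progress in $\HH^3$ is enough to give a
path finite Euclidean length goes back to Floyd \cite{Fl}.

\vskip 12pt

Let $M$ be a closed hyperbolic $3$--manifold, let $\F$ be a taut foliation of
$M$ with smooth leaves, and let $\til\F$ be its lift to $\til M=\HH^3$. We take
two classical theorems as given (see also \cite[Chapters 4 and 7]{Ca07}). By
Novikov \cite{No}, the leaves of $\F$ are $\pi_1$--injective, and no closed
transversal to $\F$ is null--homotopic. By Candel \cite{Can}, the leaves of $\F$
carry Riemannian metrics of curvature $-1$ which vary continuously over $M$.

Each leaf $\lambda$ of $\til\F$ is therefore a copy of $\HH^2$, and distances
and geodesics in $\lambda$ will refer to this metric. Its ideal circle
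$S^1_\infty(\lambda)$ carries the Lebesgue measure class, given by angle at any
point of $\lambda$. Since $M$ is compact, the inclusion $\lambda\to\HH^3$
multiplies lengths by at most a constant $L$. We write $S^2_\infty$ for the
ideal boundary of $\HH^3$.

\begin{qn}
Is the inclusion of a leaf always the restriction of a continuous map
$\lambda\cup S^1_\infty(\lambda)\to\HH^3\cup S^2_\infty$?
\end{qn}

The answer is yes for fibrations (\cite{CT}), and more generally for foliations
almost transverse to a quasigeodesic pseudo--Anosov flow (\cite{Fe},
\cite{FLT}). To our knowledge the general case is open.

Calegari \cite{Ca01} showed that boundary values always exist almost
everywhere. He integrates a power of the derivative of visual projection over
$\HH^3$, transfers the bound to a collar of the leaf, then to the leaf, then to
almost every ray, and finishes with H\"older's inequality. A second proof is
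contained in the work of Benoist and Hulin \cite[\S6]{BH} on coarse embeddings
of pinched Hadamard manifolds. Using Frostman measures and angle estimates in
the target, they show that outside a set of directions of Hausdorff dimension
zero, the image of a ray escapes at positive speed and converges.

The proof below asks much less of a ray than positive speed. In the ball model
it is enough for the ray to be within Euclidean distance $n^{-2}$ of the
boundary after time $n$. The region to be avoided then has only polynomial
size, and the crudest count of it suffices. We need no collar, no integral
inequality, and no estimate of volumes or angles in $\HH^3$.

\begin{thm}[Calegari]
Let $\lambda$ be any leaf of $\til\F$. For almost every
$\theta\in S^1_\infty(\lambda)$, the geodesic rays of $\lambda$ which end at
$\theta$ all converge in $\HH^3\cup S^2_\infty$ to one point
$i_\partial(\theta)\in S^2_\infty$. The resulting map
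$i_\partial:S^1_\infty(\lambda)\to S^2_\infty$ is measurable.
\end{thm}

\begin{proof}
We first recall why there are constants $\delta,D>0$ such that
\begin{equation}\tag{$*$}
\text{\em points of $\lambda$ less than $\delta$ apart in $\HH^3$ are at most
$D$ apart in $\lambda$.}
\end{equation}
Cover $M$ by finitely many foliation boxes whose plaques have diameter at most
$D$, and choose $\delta$ so that every $\delta$--ball in $M$ lies in a box. It
is enough to see that $\lambda$ meets each lifted box in at most one plaque.
If not, a transverse arc $\tau$ runs from some $x\in\lambda$ to some
$y\in\lambda$. Co--orient $\til\F$ so that $\tau$ is positive. A path in
$\lambda$ from $y$ back to $x$ can be tilted into a positive transversal from
$y$ to a point of $\tau$ just past $x$. With the rest of $\tau$ this makes a
closed transversal in $\HH^3$, whose image in $M$ contradicts Novikov's theorem.

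Now regard $\HH^3$ as the unit ball in $\R^3$, with $ds=2|dx|/(1-|x|^2)$, so that
\begin{equation}\label{metric}
\tfrac12(1-|x|)\,ds\;\le\;|dx|\;\le\;(1-|x|)\,ds .
\end{equation}
Fix $p\in\lambda$, and let $\gamma_\theta$ be the unit speed geodesic ray of
$\lambda$ from $p$ to $\theta\in S^1_\infty(\lambda)$. For integers $n>D$ put
$$K_n=\{x:|x|\le 1-n^{-2}\},\qquad
E_n=\{\theta:\gamma_\theta(t)\in K_n\text{ for some }t\ge n\}.$$

A grid of Euclidean cubes of side $\delta/(4n^2)$ cuts $K_n$ into $O(n^6)$
convex pieces. On $K_n$ we have $ds\le 2n^2|dx|$, so each piece has hyperbolic
diameter at most $\sqrt3\,\delta/2<\delta$. Suppose two rays $\gamma_\theta$
and $\gamma_{\theta'}$ visit the same piece, each at a time $\ge n$. By $(*)$
the two points visited are joined in $\lambda$ by a path of length at most $D$,
which stays at distance at least $n-D$ from $p$. The metric of $\lambda$ in
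polar coordinates is $dt^2+\sinh^2t\,d\theta^2$, so $\theta$ and $\theta'$
differ by at most $D/\sinh(n-D)$. Hence
\begin{equation}\label{cover}
\text{\em $E_n$ is covered by $O(n^6)$ arcs of length $O(e^{-n})$.}
\end{equation}

Since $\sum n^6e^{-n}<\infty$, almost every $\theta$ lies in only finitely many
$E_n$. For such a $\theta$ and all large $n$, we have
$1-|\gamma_\theta(t)|<n^{-2}$ whenever $t\ge n$. By \eqref{metric}, the segment
$\gamma_\theta([n,n+1])$ then has Euclidean length at most $Ln^{-2}$. So
$\gamma_\theta$ has finite Euclidean length, and it converges to a point
$i_\partial(\theta)$, necessarily on the unit sphere.

Any other ray of $\lambda$ ending at $\theta$ stays a bounded distance from
$\gamma_\theta$ in $\lambda$, hence in $\HH^3$, and so has the same limit.
Finally, $i_\partial$ is measurable because it is almost everywhere the limit
of the continuous maps $\theta\mapsto\gamma_\theta(n)\in\R^3$.
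\end{proof}

\begin{rmk}
The covering \eqref{cover} gives more than was asked. For every $N>D$, the
directions in which convergence fails lie in $U_N=\bigcup_{n\ge N}E_n$. Since
$\sum n^6e^{-sn}<\infty$ for all $s>0$, they form a set of Hausdorff dimension
zero, as in \cite{BH}. Since $\sum n^6n^{-8}<\infty$, this set even has zero
Hausdorff measure for the gauge $(\log 1/r)^{-8}$. Moreover, for
$\theta\notin U_N$ and integers $m\ge N$ we have
$$|\gamma_\theta(m)-i_\partial(\theta)|\le L\sum_{n\ge m}n^{-2}.$$
Thus the restriction of $i_\partial$ to the complement of $U_N$ is continuous,
while $U_N$ has measure $O(N^6e^{-N})$.
\end{rmk}

\begin{rmk}
Nothing depends on the choice of Candel's metric. Give $\lambda$ instead the
path metric induced from $\HH^3$, which is Gromov hyperbolic, and give
$S^1_\infty(\lambda)$ a visual metric with parameter $\epsilon>0$. Two
minimizing rays from $p$ which pass within a bounded distance of each other
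after time $n$ have endpoints at visual distance $O(e^{-\epsilon n})$. This
takes the place of polar coordinates in the proof, and shows that the
exceptional set has Hausdorff dimension zero in every visual metric.
\end{rmk}

\begin{rmk}
The foliation was used only to know that $\lambda\to\HH^3$ is Lipschitz and
satisfies $(*)$. The proof therefore applies to any map $\HH^2\to\HH^3$ with
these two properties. It says nothing about the remaining directions, and for
general coarse embeddings boundary values need not exist in every direction
(see \cite[\S6]{BH}).
\end{rmk}

\end{document}
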